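# Optimal local measurements for the detection of typical bipartite entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement conditions based on correlation matrices or joint probabilities can be tested by distant observers. Schumacher and Alber showed that local orthonormal hermitian operator bases (LOOs) and all informationally complete $(N,M)$-POVMs give the same correlation-matrix condition, and conjectured that its efficiency decreases with the dimension. Here these conditions are optimized over all local measurements, for random states with large local dimensions $d_A\le d_B$. Every measurement chosen independently of the state detects an exponentially small fraction of the Euclidean volume of states. In contrast, explicit state-adapted POVMs detect a fraction tending to one through the same inequalities. For states induced by an $s$-dimensional environment, no local measurement succeeds above $s_*=\min\{(d_A+d_B)^2,\,d_A^2d_B/4\}$. The adapted POVMs attain $s_*$ if $d_B/d_A^2$ tends to zero or to infinity, and come within a factor of four otherwise. They match the partial transposition criterion for equal dimensions and detect typical bound entanglement for unequal ones. For $d_B\gg d_A^2$ they reach the threshold of entanglement itself, which is shown to be $d_A^2d_B/4$.

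## I. Introduction

Quantum communication relies on entanglement shared between distant parties [1]. A negative partial transpose (NPT) proves that a state is entangled [2], but transposition is not a physical operation, and entangled states with a positive partial transpose (PPT) escape this test. Conditions formulated directly in terms of local measurement statistics are therefore of interest. How much typical entanglement can they reveal, and which measurements reveal the most?

Schumacher and Alber [3] studied this question for the $(N,M)$-POVMs of Siudzińska [4]. They found that all informationally complete ones lead to the same correlation-matrix condition as LOOs, namely the enhanced realignment criterion [5]. Their Monte Carlo data suggested that this condition loses efficiency in high dimensions. Similar scaling properties have since been found for conical 2-designs [6], and parametrized variants of the conditions [7] continue to appear [8]. Arbitrary local observables are admitted by entanglement testers [9] and local uncertainty relations [10]. To our knowledge, their optimal performance on typical states has not been determined.

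The usual benchmark is a random state induced by an environment of dimension $s$ [11]. For $d_A=d_B=d$, the realignment criterion works up to $s=(8/3\pi)^2d^2\approx0.72\,d^2$ [12] and the NPT criterion up to $4d^2$ [13]. Entanglement disappears between $cd^3$ and $Cd^3\log^2d$ [14]. Thresholds of extendibility and moment criteria are treated in Ref. [15], and limitations of fixed observables in Ref. [16].

This paper extends the comparison of Ref. [3] from symmetric measurements to all local measurements. The conjectured loss of efficiency is proved for every fixed measurement, and it is shown to disappear for suitable adapted ones. For equal dimensions the optimal threshold is exactly $4d^2$. We also show that random states are separable above $d_A^2d_B/4$, which removes the logarithm from the bound of Ref. [14].

Section II derives bounds that hold for arbitrary local measurements. Section III treats fixed measurements on random states, and Sec. IV treats adapted ones. The separability bound is proved in Sec. V. The random-matrix estimates are derived in the appendix.

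## II. Correlations of arbitrary local measurements

This section recalls the entanglement conditions and establishes two bounds that require no symmetry of the measurements. One of them extends the scaling relation of Ref. [3].

### A. General properties

We write $a=d_A$, $b=d_B$ and $n=ab$, with $2\le a\le b$. The trace, Hilbert-Schmidt and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$, and $|\cdot|$ is the Euclidean norm of a vector. A pure state is identified with its projector $\psi$, and $d\psi$ is the uniform probability measure.

Let $G^A_\mu$ and $G^B_\nu$ be orthonormal bases of the traceless hermitian operators of Alice and Bob. Bloch vectors are defined by $r(\sigma)_\mu=\mathrm{Tr}\{\sigma G_\mu\}$, and those of the reduced states $\rho^A,\rho^B$ of a state $\rho$ are called $r_A,r_B$. We set

$$T_{\mu\nu}=\mathrm{Tr}\{\rho\,G^A_\mu\otimes G^B_\nu\},\qquad C_0=T-r_Ar_B^T. \tag{1}$$

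A local measurement is a pair of finite families of hermitian operators $(A_i)$ and $(B_j)$. Put $u(\sigma)_i=\mathrm{Tr}\{A_i\sigma\}$ and $\alpha_{i\mu}=\mathrm{Tr}\{A_iG^A_\mu\}$, and define $v$ and $\beta$ likewise for Bob. The matrix of joint expectations and the correlation matrix are

$$P_{ij}=\mathrm{Tr}\{\rho\,A_i\otimes B_j\},\qquad C=P-u(\rho^A)v(\rho^B)^T=\alpha C_0\beta^T. \tag{2}$$

For POVMs, $P$ is the joint probability distribution.

Let $h_A=\max_\sigma|u(\sigma)|^2$, the maximum being over states, and let $\Sigma_A=h_A-|u(\rho^A)|^2$. Let $V_A$ be the supremum of the mean of $|u(\sigma)-u(\rho^A)|^2$ over all ensembles of states $\sigma$ with average $\rho^A$. Bob's quantities are analogous. Separable states obey

$$\|C\|_1\le\sqrt{V_AV_B}, \tag{3}$$

$$\|C\|_1\le\sqrt{\Sigma_A\Sigma_B}, \tag{4}$$

$$\|P\|_1\le\sqrt{h_Ah_B}. \tag{5}$$

Indeed, $C$ is the mean of $[u(\sigma)-u(\rho^A)][v(\sigma')-v(\rho^B)]^T$ over a decomposition of $\rho$ into products $\sigma\otimes\sigma'$. The Cauchy-Schwarz inequality then gives (3). For any state, (3) implies (4), since $V_A\le\Sigma_A$ and $V_B\le\Sigma_B$. In turn (4) implies (5), by $\|P\|_1\le\|C\|_1+|u(\rho^A)||v(\rho^B)|$ and Cauchy-Schwarz.

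Inequalities (4) and (5) are those studied in Ref. [3] (see also Ref. [17]), and (5) is the tester criterion of Ref. [9]. Our impossibility results concern the strongest condition (3) and our detection results the weakest condition (5). They therefore apply to all three.

Every violation of (5) can be realized by POVMs. Suppose that both families have $N$ members, and rescale them so that $h_A=h_B=1$. Then $(\mathbb 1\pm A_i)/2N$ and $(\mathbb 1\pm B_j)/2N$ are POVMs. An orthogonal recombination turns Alice's into the family $(\mathbb 1,\dots,\mathbb 1,A_1,\dots,A_N)/(\sqrt2N)$, and similarly for Bob. The right side of (5) becomes $(N+1)/2N^2$. Keeping only the diagonal blocks shows that the left side is at least $(N+\|P\|_1)/2N^2$, so the violation persists.

### B. Bounds valid for all measurements

Let $\kappa_A=a\lambda_{\min}(\rho^A)$ and $\Gamma_A=\|\alpha\|_2^2/(a^2-1)$, and likewise for Bob. Uniformly distributed pure states satisfy

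$$\int r(\psi)\,d\psi=0,\qquad\int r(\psi)r(\psi)^Td\psi=\frac{\mathbb 1}{a(a+1)}. \tag{6}$$

We can write $\rho^A=\kappa_A\int\psi\,d\psi+(1-\kappa_A)\sigma$ with a state $\sigma$. The first part of this ensemble already gives

$$V_A\ge\frac{\kappa_A\|\alpha\|_2^2}{a(a+1)}=\kappa_A\Gamma_A\Big(1-\frac1a\Big). \tag{7}$$

Hölder's inequality gives $\|C\|_1\le\|\alpha\|_2\|C_0\|_\infty\|\beta\|_2$. Hence *no local measurement violates (3) if*

$$\|C_0\|_\infty^2\le\frac{\kappa_A\kappa_B}{a(a+1)\,b(b+1)}. \tag{8}$$

Next, a local unitary $U$ acts on Bloch vectors by an orthogonal matrix $O_U$. This action is irreducible, so $\int|\alpha O_Ux|^2dU=\Gamma_A$ for each unit vector $x$. Apply the triangle and Cauchy-Schwarz inequalities to the singular value decomposition of an arbitrary real matrix $Y$. This yields

$$\iint\|\alpha\,O_UYO_{U'}^T\,\beta^T\|_1\,dU\,dU'\le\sqrt{\Gamma_A\Gamma_B}\,\|Y\|_1. \tag{9}$$

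For informationally complete $(N,M)$-POVMs one has $\alpha^T\alpha=\Gamma_A\mathbb 1$ and $\beta^T\beta=\Gamma_B\mathbb 1$. Then (9) is an equality, and for $Y=C_0$ it is the scaling relation of Ref. [3].

## III. Typical states and fixed measurements

This section introduces the random states and proves an asymptotic form of the conjecture of Ref. [3] for arbitrary measurements.

**Result 1.** *There are absolute constants $c,b_0>0$ such that the following holds for $2\le a\le b$, $b\ge b_0$ and $s\ge n$. For any fixed local measurement, a random induced state violates (3) with probability at most $e^{-cs}$. In particular, the Euclidean volume ratio of detected states is at most $e^{-c\,d_Ad_B}$.*

### A. Basic properties of random induced states

Let $X$ be an $n\times s$ matrix of independent standard complex Gaussians, and let $W=XX^\dagger$. The random induced state is $\rho=W/\mathrm{Tr}\,W$. We always assume $s\ge n$. The case $s=n$ is the normalized Euclidean volume [11]. Define

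$$H=\frac{W-s\mathbb 1}{\sqrt s},\qquad Z_{\mu\nu}=\mathrm{Tr}\{H\,G^A_\mu\otimes G^B_\nu\},\qquad\tau=\frac{\mathrm{Tr}\,W}{ns},$$

so that

$$T=\frac{Z}{n\tau\sqrt s}. \tag{10}$$

The entries of $Z$ are centered and uncorrelated, with unit variance. Their joint law is invariant under $Z\mapsto O_UZO_{U'}^T$.

A statement holds *typically* if its probability tends to one along every sequence $(a,b,s)$ with $b\to\infty$ that meets the stated assumptions. Such statements may be proved by passing to subsequences.

We use five properties. The first four are derived in the appendix.

**(P1)** For large $s$ there is an event $\Omega$ of probability at least $1-e^{-s}$ such that every function $f$ that is $L$-Lipschitz for $\|\cdot\|_2$ obeys

$$\Pr\big(\Omega\cap\{|f(H)-\mathbb Ef(H)|>L(t+1)\}\big)\le2e^{-t^2/64},\qquad\mathrm{Var}\,f(H)\le50L^2.$$

**(P2)** Fix $0<\eta\le1/10$ and put $\epsilon_B=\sqrt2/a+\eta/\sqrt a$, which is at most $4/5$. With probability at least $1-4e^{-\eta^2s/2}$,

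$$\tau=1+o(1),\qquad\sqrt{\kappa_A\kappa_B}\ge1-\epsilon_B-o(1),\qquad n|r_A||r_B|\le10\eta+o(1).$$

The error terms vanish uniformly as $b\to\infty$.

**(P3)** Typically $\|Z\|_\infty\le(1+o(1))(a+b)$. If $b/a$ is bounded, the partial transpose typically obeys $\|H^{T_B}\|_\infty\le(2+o(1))\sqrt n$.

**(P4)** Put $y=a^2/b^2$. Let $m_j$ be the moments of the Marchenko-Pastur law with mean one and support $[(1-\sqrt y)^2,(1+\sqrt y)^2]$. In particular $m_0=m_1=1$, $m_2=1+y$ and $m_3=1+3y+y^2$. If $b/a^2\to0$, then for fixed $j$

$$\mathbb E\,\mathrm{Tr}(ZZ^T)^j=a^2b^{2j}\,(m_j+o(1)).$$

The same holds for the matrix $\hat Z$ obtained from $Z$ by lowering all singular values above $3b$ to $3b$.

**(P5)** Let $\Xi$ be a standard Gaussian hermitian (GUE) matrix of size $n$, and let $H_0,\Xi_0$ be the traceless parts of $H,\Xi$. If $n\to\infty$ and $s/n\to\infty$, then

$$\mathbb E\,\Phi(H_0)\le(1+o(1))\,\mathbb E\,\Phi(\Xi_0),$$

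uniformly over all nonnegative, convex, positively homogeneous functions $\Phi$.

Property (P5) is Proposition 3.1 of Ref. [14]. There it is stated for $n\sqrt s\,(\rho-\mathbb 1/n)=H_0/\tau$ and for gauges of convex bodies. Our form follows because $\tau$ has mean one and is independent of $\rho$, and because $\Phi+\delta\|\cdot\|_2$ is such a gauge for every $\delta>0$.

### B. Volume ratios for fixed measurements

If $\alpha$ or $\beta$ vanishes, (3) holds trivially. Otherwise rescale the measurement so that $\Gamma_A=\Gamma_B=1$. Then $\|\alpha\|_2\|\beta\|_2\le n$, so $f=\|\alpha Z\beta^T\|_1/n$ is 1-Lipschitz. By (9) and Cauchy-Schwarz,

$$\frac{\mathbb Ef}{\sqrt s}\le\zeta:=\frac{\mathbb E\|Z\|_1}{n^{3/2}}\le\frac{a\,(\mathbb E\|Z\|_2^2)^{1/2}}{n^{3/2}}\le\sqrt{\frac ab}. \tag{11}$$

Moreover, $\|C\|_1\le f/(\tau\sqrt s)+n|r_A||r_B|$. Use (P1) with $t=\eta\sqrt s$, together with (P2) and (7). With probability at least $1-7e^{-\eta^2s/64}$ we obtain

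$$\|C\|_1\le\zeta+11\eta+o(1),\qquad\sqrt{V_AV_B}\ge\sqrt{1-1/a}\,(1-\epsilon_B)-o(1). \tag{12}$$

The gap $\Delta=\sqrt{1-1/a}\,(1-\epsilon_B)-\zeta$ does not depend on the measurement. Consider a sequence with $b\to\infty$ and $a/b\to x$.

If $x=0$, then $\zeta\to0$, and $\liminf\Delta\ge1/(5\sqrt2)$.

If $x>0$, the first term of $\Delta$ tends to one. Apply the Taylor bound

$$\sqrt t\le1+\frac{t-1}2-\frac{(t-1)^2}8+\frac{(t-1)^3}{16}\qquad(t\ge0)$$

to the eigenvalues of $ZZ^T/b^2$. Property (P4) gives

$$\limsup\zeta\le\sqrt x\Big(1-\frac{x^2}8+\frac{x^4}{16}\Big)\le\sqrt x\Big(1-\frac{x^2}{16}\Big)\le\frac{15}{16}.$$

Thus $\Delta\ge1/16-o(1)$ uniformly in $a$ and $s$. For $\eta=1/200$ and large $b$, the bounds (12) imply (3). This proves Result 1.

All informationally complete $(N,M)$-POVMs yield the same inequality (4) [3]. Their volume ratios therefore vanish exponentially even if the POVM is selected with knowledge of the state.

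## IV. Measurements adapted to the quantum state

This section shows that measurements without this symmetry are far more powerful, and determines how far they can go. For an integer $k\ge0$ consider the traceless observables

$$A_i=\sum_\mu\big[(TT^T)^k\big]_{i\mu}G^A_\mu,\qquad B_i=\sum_\nu\big[(TT^T)^kT\big]_{i\nu}G^B_\nu, \tag{13}$$

with $i=1,\dots,a^2-1$, or the POVMs built from them in Sec. II A. The main result of this paper is the following.

**Result 2.** *Let $a\to\infty$, $b\ge a$ and $s\ge n$. Fix $\varepsilon>0$ and put*

$$s_*=\min\Big\{(a+b)^2,\ \frac{a^2b}{4}\Big\}.$$

*(i) If $s\ge(1+\varepsilon)s_*$, then typically (3) holds for all local measurements simultaneously.*

*(ii) Suppose that $b/a^2\to0$ or $b/a^2\to\infty$. If $s\le(1-\varepsilon)s_*$, then typically the measurement (13) violates (5). In the first case $k$ depends only on $\varepsilon$, and in the second case $k=0$.*

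*(iii) Without any assumption on $b/a^2$, one of the measurements (13) typically violates (5) if $s\le(1-\varepsilon)s_*/4$. The Euclidean volume ratio of the states detected with $k=0$ or $k=1$ tends to one.*

Choosing observables along the singular vectors of $T$ is a known idea (see, e.g., Ref. [18]). The case $k=0$ is related to witnesses built from the random state itself [14, 19]. The further gain in (13) comes from weighting the directions by powers of the singular values. Local pure states have too few parameters to align with the heavily weighted directions.

### A. Limit on all local measurements

Let $s\ge(1+\varepsilon)(a+b)^2$. By (10), (P2) and (P3), typically

$$n\|C_0\|_\infty\le\frac{\|Z\|_\infty}{\tau\sqrt s}+n|r_A||r_B|\le(1+\varepsilon)^{-1/2}+10\eta+o(1).$$

Since $a\to\infty$, the right side of (8) is typically $(1-o(1))/n^2$. For small $\eta$, condition (8) is therefore met.

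If instead $s\ge(1+\varepsilon)a^2b/4$, the state is typically separable by Result 3 of Sec. V. Together the two cases prove part (i).

### B. Weighted operator bases

Positive factors cancel in (5), so we may take $\alpha=(ZZ^T)^k$ and $\beta=(ZZ^T)^kZ$. Then $P=\alpha T\beta^T$, and

$$\|P\|_1=\frac{\mathrm{Tr}(ZZ^T)^{2k+1}}{n\tau\sqrt s},\qquad\sqrt{h_A}=\max_\psi|\alpha\,r(\psi)|,\qquad\sqrt{h_B}=\max_\phi|\beta\,r(\phi)|. \tag{14}$$

We first bound such maxima in general. Suppose that a matrix $\beta$ is an $L$-Lipschitz function of $H$, and that $\mathbb E|\beta r(\phi)|^2\le w^2$ for all pure $\phi$.

For $0<\delta<1/2$, the unit sphere of $\mathbb C^b$ has a $\delta$-net with at most $(3/\delta)^{2b}$ points [20]. Unit vectors at distance $\delta$ have projectors at trace distance at most $2\delta$. Also $|\beta r(Y)|\le\sqrt{h_B}\,\|Y\|_1$ for hermitian $Y$. Hence the maximum over the net is at least $(1-2\delta)\sqrt{h_B}$. Property (P1) and a union bound show that typically

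$$\sqrt{h_B}\le\frac{w+K_\delta L\sqrt b}{1-2\delta}, \tag{15}$$

where $K_\delta$ depends only on $\delta$. The same bound holds for Alice with $\sqrt a$ in place of $\sqrt b$.

Now let $b/a^2\to0$. Typically $Z=\hat Z$ by (P3), so we may form $\alpha$ and $\beta$ from $\hat Z$. The map $Z\mapsto\hat Z$ is the nearest-point projection onto an operator-norm ball. It is thus 1-Lipschitz, and it commutes with orthogonal transformations. Consequently $\alpha$ and $\beta$ have Lipschitz constants $O(b^{2k-1})$ and $O(b^{2k})$.

By local unitary invariance, the laws of $|\alpha r(\psi)|$ and $|\beta r(\phi)|$ do not depend on $\psi$ and $\phi$. Equation (6) and (P4) therefore give

$$\mathbb E|\alpha r(\psi)|^2=\frac{\mathbb E\|\alpha\|_2^2}{a(a+1)}=b^{4k}(m_{2k}+o(1)),$$

$$\mathbb E|\beta r(\phi)|^2=\frac{\mathbb E\|\beta\|_2^2}{b(b+1)}=a^2b^{4k}(m_{2k+1}+o(1)).$$

Since $m_j\ge1$, the second term in (15) has relative size $O(\sqrt a/b)$ for Alice and $O(\sqrt b/a)$ for Bob. Both vanish. As $\delta$ is arbitrary, typically

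$$\sqrt{h_Ah_B}\le(1+o(1))\,a\,b^{4k}\sqrt{m_{2k}m_{2k+1}}.$$

The function $\mathrm{Tr}(\hat Z\hat Z^T)^{2k+1}$ has Lipschitz constant $O(ab^{4k+1})$. By (P1) and (P4) it typically equals $a^2b^{4k+2}(m_{2k+1}+o(1))$. Inserting these estimates into (14) yields, typically,

$$\frac{\|P\|_1}{\sqrt{h_Ah_B}}\ge(1-o(1))\sqrt{\frac{s_k}{s}},\qquad s_k=b^2\,\frac{m_{2k+1}}{m_{2k}}. \tag{16}$$

The first two values are

$$s_0=b^2,\qquad s_1=a^2+b^2+\frac{a^2b^2}{a^2+b^2}\ge\frac52\,ab. \tag{17}$$

The ratios $m_{2k+1}/m_{2k}$ are continuous in $y\in[0,1]$. By log-convexity of moments they increase with $k$ to the upper edge $(1+\sqrt y)^2$ of the support. Dini's theorem makes the convergence uniform, so $s_k/(a+b)^2\to1$ uniformly in $a/b$. In this regime $s_*=(a+b)^2$ eventually, which proves the first case of part (ii).

### C. Strongly unequal dimensions

Suppose now that $b/a^2$ is bounded away from zero, and take $k=0$. Then $h_A\le1$, and $\sqrt{h_B}$ is the 1-Lipschitz seminorm

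$$\Phi(H_0)=\max_\phi|Zr(\phi)|.$$

Since $\mathbb E\|Z\|_2^2=(a^2-1)(b^2-1)$, the variance bound in (P1) shows that typically $\|Z\|_2=(1+o(1))n$. Thus typically

$$\frac{\|P\|_1}{\sqrt{h_Ah_B}}\ge(1-o(1))\frac{ab}{\sqrt s\,\Phi(H_0)}. \tag{18}$$

Inequality (15) with $w=a$ and $L=1$ gives $\Phi(H_0)=O(\sqrt b)$. Hence (5) is typically violated for $s\le c'a^2b$, with some constant $c'>0$.

For larger $s$ we have $s/n\to\infty$, and (P5) applies. If $H_0$ is replaced by $\Xi_0$, the matrix $Z$ becomes a real standard Gaussian matrix. Let $z,z'$ be independent standard Gaussian vectors of lengths $a^2-1$ and $b^2-1$. Following the Chevet-Gordon argument [20], compare the process $x^TZr$ with $z\cdot x+z'\cdot r$, where $|x|=1$ and $r=r(\phi)$. The increments satisfy

$$|x-x'|^2+|r-r'|^2-\|xr^T-x'r'^T\|_2^2=2(1-x\cdot x')(1-r\cdot r')\ge0.$$

The Sudakov-Fernique inequality therefore gives

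$$\mathbb E\,\Phi(\Xi_0)\le\mathbb E|z|+\mathbb E\max_\phi z'\cdot r(\phi)\le a+(2+o(1))\sqrt b,$$

because the last maximum is the largest eigenvalue of a traceless GUE matrix of size $b$. By (P5), (P1) and (18), inequality (5) is typically violated whenever

$$s\le(1-\varepsilon)\Big(\frac{ab}{a+2\sqrt b}\Big)^2. \tag{19}$$

If $b/a^2\to\infty$, the square equals $(1-o(1))a^2b/4$. This completes part (ii).

Throughout the present regime the square is at least $\frac14\min\{b^2,a^2b/4\}=(1-o(1))s_*/4$, and it exceeds $n$ by a diverging factor. Every sequence has a subsequence in this regime or in that of Sec. IV B. Part (iii) thus follows from (16), (17) and (19).

### D. Comparison with other criteria

For $a=b=d$ the $m_j$ are the Catalan numbers, and

$$s_k=\frac{4k+1}{k+1}\,d^2.$$

Already $k=1$ gives $2.5\,d^2$, compared with about $0.72\,d^2$ for realignment [12]. The optimum $4d^2$ equals the NPT threshold [13].

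If $b/a$ tends to a finite limit greater than one, the adapted measurements outperform the NPT criterion. Since $W^{T_B}=s\mathbb 1+\sqrt s\,H^{T_B}$, property (P3) shows that $\rho$ is typically PPT for $s\ge4(1+\varepsilon)ab$, in agreement with Ref. [13]. In the window

$$4(1+\varepsilon)\,ab\le s\le(1-\varepsilon)(a+b)^2,$$

typical states are therefore bound entangled, and local joint probabilities detect them.

Part (i) also limits local uncertainty relations. Let $M_A$ be the minimum of $\sum_i\mathrm{Var}_\sigma A_i$ over states $\sigma$, and define $M_B$ likewise. Decomposing the local variances over ensembles gives

$$\sum_i\mathrm{Var}_\rho(A_i\otimes\mathbb 1+\mathbb 1\otimes B_i)\ge M_A+M_B+V_A+V_B-2\|C\|_1.$$

If (3) holds, the right side is at least $M_A+M_B$. Above $s_*$ all local uncertainty relations are thus typically satisfied, and so is the equivalent covariance matrix criterion [10].

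## V. Separability of typical bipartite states

This section supplies the remaining ingredient of Result 2.

**Result 3.** *Let $a\to\infty$, $b\ge a$ and $s\ge(1+\varepsilon)a^2b/4$, with $\varepsilon>0$ fixed. Then $\rho$ is typically separable.*

Combined with (19), this identifies $a^2b/4$ as the sharp entanglement threshold when $b/a^2\to\infty$. The proof starts from a standard measure-and-prepare identity (cf. Ref. [21]) and improves the resulting decomposition by a nonlinear weight. For fixed $a$, free probability was applied to separability earlier in Ref. [19].

### A. An elementary decomposition

Call an operator separable if it is a nonnegative multiple of a separable state. For hermitian $Y$ on $\mathbb C^d\otimes\mathbb C^b$, let $g(Y)$ be the least real $t$ for which $t\mathbb 1+Y$ is separable. The function $g$ is subadditive and positively homogeneous.

Write $Y_\psi=\langle\psi|Y|\psi\rangle$, an operator on $\mathbb C^b$, and $\tilde Y_\psi=(d+1)Y_\psi-\mathrm{Tr}_AY$. The second moments of $\psi$ give

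$$d(d+1)\int\psi\otimes Y_\psi\,d\psi=Y+\mathbb 1\otimes\mathrm{Tr}_AY. \tag{20}$$

It follows that $t\mathbb 1+Y=d\int\psi\otimes(t\mathbb 1+\tilde Y_\psi)\,d\psi$. Hence

$$g(Y)\le\max_\psi\|\tilde Y_\psi\|_\infty\le(2d+1)\|Y\|_\infty. \tag{21}$$

In particular, $g$ is $(2d+1)$-Lipschitz.

### B. Gaussian matrices with one fixed dimension

Fix $d$ and let $b\to\infty$. Let $\Xi$ be a GUE matrix on $\mathbb C^d\otimes\mathbb C^b$, and put $S_\psi=\Xi_\psi/\sqrt b$. Each $S_\psi$ is a linear combination of the same $d^2$ independent normalized GUE matrices. Its coefficients are the coordinates of $\psi$, a unit vector in the Euclidean space of hermitian $d\times d$ matrices.

Let $U_0=1$, $U_1(x)=x$, $U_2(x)=x^2-1,\dots$ be the orthonormal polynomials of the semicircle law on $[-2,2]$. We use two known theorems.

- **Strong convergence** (Haagerup and Thorbjørnsen [22]). The norm of a fixed polynomial in independent normalized GUE matrices converges almost surely to the norm of that polynomial in free semicircular operators.
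- **Bożejko's inequality** (see Ref. [23]). The free Wick operator of a tensor $\xi$ of order $l$ has norm at most $(l+1)\|\xi\|_2$. This operator is linear in $\xi$. For $\xi=e^{\otimes l}$ with a unit vector $e$, it equals $U_l$ of the semicircular operator belonging to $e$.

Let $p(x)\ge0$ be proportional to $(2+x)^{2j}$ and have semicircular mean one. Expand it as $p=1+\sum_{l=1}^{2j}c_lU_l$. The coefficient $c_1$ is the semicircular mean of $xp(x)$, which tends to $2$ as $j\to\infty$. By (20),

$$d\int\psi\otimes p(S_\psi)\,d\psi=\mathbb 1+c_1\frac{\Xi+\mathbb 1\otimes\mathrm{Tr}_A\Xi}{(d+1)\sqrt b}+\sum_{l\ge2}c_lY^{(l)},$$

where $Y^{(l)}=d\int\psi\otimes U_l(S_\psi)\,d\psi$. The left side is separable. Subadditivity and (21) give

$$\frac{c_1\,g(\Xi)}{(d+1)\sqrt b}\le1+\frac{c_1\|\mathrm{Tr}_A\Xi\|_\infty}{(d+1)\sqrt b}+\sum_{l\ge2}|c_l|\max_\phi\|\tilde Y^{(l)}_\phi\|_\infty. \tag{22}$$

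The second term converges to $2c_1\sqrt d/(d+1)$. For the remaining terms we have

$$\tilde Y^{(l)}_\phi=\int K(\psi)\,U_l(S_\psi)\,d\psi,\qquad K(\psi)=d\big[(d+1)|\langle\phi|\psi\rangle|^2-1\big].$$

The free limit of this polynomial is the Wick operator of $\xi=\int K(\psi)\,\psi^{\otimes l}d\psi$. The moments of a uniform pure state give $\int K\,d\psi=1$, $\int K^2d\psi=d^2$, and

$$\int|\langle\psi|\psi'\rangle|^{2l}\,\psi'\,d\psi'=\binom{d+l-1}{l}^{-1}\frac{\mathbb 1+l\psi}{d+l}.$$

Therefore

$$\|\xi\|_2^2=\iint K(\psi)K(\psi')|\langle\psi|\psi'\rangle|^{2l}\,d\psi\,d\psi'=\binom{d+l-1}{l}^{-1}\frac{d+ld^2}{d+l}=O(d^{1-l}).$$

For $l\ge2$, the two theorems now give $\lim_{b\to\infty}\|\tilde Y^{(l)}_\phi\|_\infty=O(d^{-1/2})$. The convergence is uniform in $\phi$, because the operator depends linearly on the projector $\phi$, which lies in a fixed finite-dimensional space.

The right side of (22) is thus at most $1+O(d^{-1/2})$ in the limit, with a constant depending only on $j$. Given $\delta>0$, choose first $j$ and then $d$ sufficiently large. The variance of $g(\Xi)$ is at most $(2d+1)^2$, so the limiting bound passes to the mean:

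$$\mathbb E\,g(\Xi)\le\Big(\frac12+\delta\Big)(d-1)\sqrt b\qquad\text{for all large }b. \tag{23}$$

### C. Arbitrary dimensions

Now let $\Xi$ be a GUE matrix on $\mathbb C^a\otimes\mathbb C^b$. For each set $I$ of $d$ basis vectors of $\mathbb C^a$, the compression $\Xi_I$ is a GUE matrix on $\mathbb C^d\otimes\mathbb C^b$. Put $t=\max_Ig(\Xi_I)$ and $\theta=(d-1)/(a-1)$. Let $\Xi^{\rm diag}$ consist of the $a$ diagonal $b\times b$ blocks of $\Xi$.

The average over $I$ of the separable operators $t\mathbb 1_I+\Xi_I$ is

$$\frac da\Big[t\mathbb 1+\theta\,\Xi+(1-\theta)\,\Xi^{\rm diag}\Big].$$

Positive block-diagonal operators are separable. Hence $\theta\,g(\Xi)\le t+\|\Xi^{\rm diag}\|_\infty$.

There are at most $a^d$ sets $I$, so Gaussian concentration gives

$$\mathbb E\,t\le\mathbb E\,g(\Xi_I)+(2d+1)\sqrt{2d\ln a},\qquad\mathbb E\|\Xi^{\rm diag}\|_\infty\le(2+o(1))\sqrt b+\sqrt{2\ln a}.$$

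Here $\ln a=o(b)$. With (23) we find

$$\mathbb E\,g(\Xi)\le\Big(\frac12+\delta+\frac2{d-1}+o(1)\Big)a\sqrt b.$$

Since $\delta$ can be taken arbitrarily small and $d$ arbitrarily large, $\mathbb E\,g(\Xi)\le(\frac12+o(1))a\sqrt b$. The same bound holds for $\Xi_0$, because $g(\Xi_0)=g(\Xi)+\mathrm{Tr}\,\Xi/n$.

Finally, $W/\sqrt s=\tau\sqrt s\,\mathbb 1+H_0$, so $\rho$ is separable exactly if $g(H_0)\le\tau\sqrt s$. The function $g$ is nonnegative on traceless operators, and $s/n\ge a/4\to\infty$. Property (P5) thus gives $\mathbb E\,g(H_0)\le(\frac12+o(1))a\sqrt b$. By (P1) the fluctuations of $g(H_0)$ are $O(a)$, and by (P2) typically $\tau=1+o(1)$. This proves Result 3.

## VI. Conclusions

The equivalence of LOOs and informationally complete $(N,M)$-POVMs does not mark the limit of local correlation tests. Like all fixed measurements, these detect an exponentially small volume of high-dimensional states. The adapted measurements (13) detect almost the whole volume through the same inequalities.

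For $d_B\ll d_A^2$ they reach the threshold $(d_A+d_B)^2$, which no other local measurement can improve in these tests. For $d_B\gg d_A^2$ they reach $d_A^2d_B/4$, beyond which typical states are separable, so that no criterion of any kind has a higher threshold.

These results are asymptotic, and for $d_B$ proportional to $d_A^2$ the optimal threshold is located only within a factor of four. Like a tailored witness, the measurements (13) require prior knowledge of the state. The maxima $h_A$ and $h_B$ have been bounded with high probability. An efficient way to certify these bounds for an individual state remains to be found.

## Appendix

This appendix derives properties (P1)–(P4).

**Gaussian matrices.** Let $Q$ be a real standard Gaussian $N\times m$ matrix. Each of the bounds $\|Q\|_\infty\le\sqrt N+\sqrt m+t$ and $\min_{|x|=1}|Qx|\ge\sqrt N-\sqrt m-t$ fails with probability at most $e^{-t^2/2}$ [24].

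For a complex standard Gaussian matrix $Y=(Y_1+iY_2)/\sqrt2$, put $Q=(Y_1,Y_2)$. Then

$$2\,|Y(x_1+ix_2)|^2=|Q(x_1,-x_2)|^2+|Q(x_2,x_1)|^2.$$

The same bounds therefore hold for $Y$, with $\sqrt{2m}$ in place of $\sqrt m$.

**Property (P1).** By these bounds, $\Omega=\{\|X\|_\infty\le4\sqrt s\}$ has probability at least $1-e^{-s}$. Lower all singular values of $X$ above $4\sqrt s$ to $4\sqrt s$, and form $W'$ and $H'$ from the resulting matrix. Then $H'$ is an 8-Lipschitz function of $X$ and equals $H$ on $\Omega$. Gaussian concentration and the Poincaré inequality give

$$\Pr\big(|f(H')-\mathbb Ef(H')|>Lt\big)\le2e^{-t^2/64},\qquad\mathrm{Var}\,f(H')\le32L^2.$$

Since $0\le W'\le W$, we have $\|H-H'\|_2\le\mathrm{Tr}\,W/\sqrt s$. Cauchy-Schwarz gives $\mathbb E\|H-H'\|_2^2=O(s^3e^{-s/2})$, which is below one for large $s$. Both statements of (P1) follow.

**Property (P2).** We have $\mathrm{Tr}_BW=Y^\dagger Y$ with a complex standard Gaussian $bs\times a$ matrix $Y$. Take $t=\eta\sqrt s$ and use $s\ge ab$. The spectrum of $a\tau\rho^A=\mathrm{Tr}_BW/(bs)$ then lies in $[(1-\epsilon_A)^2,(1+\epsilon_A)^2]$, where $\epsilon_A=\sqrt2/b+\eta/\sqrt b$. The same holds for $b\tau\rho^B$ with $\epsilon_B$. The total failure probability is at most $4e^{-\eta^2s/2}$.

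The mean eigenvalue of $a\tau\rho^A$ is $\tau$, and $\epsilon_A\to0$. This gives the statements on $\tau$ and $\kappa_A\kappa_B$. Moreover,

$$|r_A|\le\Big\|\rho^A-\frac{\mathbb 1}{a\tau}\Big\|_2\le\frac{3\epsilon_A}{\tau\sqrt a},$$

and similarly for Bob. Hence

$$n|r_A||r_B|\le\frac9{\tau^2}\big(\sqrt{2/b}+\eta\big)\big(\sqrt{2/a}+\eta\big)\le10\eta+o(1).$$

**Moment formula.** Add $\mathbb 1/\sqrt a$ and $\mathbb 1/\sqrt b$ to the operator bases, and let $R$ be the corresponding $a^2\times b^2$ extension of $Z$. Write $\#\pi$ for the number of cycles of a permutation $\pi$.

By Wick's theorem, $\mathbb E\,W^{\otimes2q}$ is the sum of all permutation operators with weights $s^{\#\pi}$. Centering removes the permutations with a fixed point. As in Ref. [12], contracting the indices gives

$$\mathbb E\,\mathrm{Tr}(RR^T)^q=\sum_\pi s^{\#\pi-q}\,a^{\#(\pi\gamma_A)}\,b^{\#(\pi\gamma_B)}. \tag{A1}$$

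Here $\pi$ runs over the fixed-point-free permutations of $2q$ elements, $\gamma_B=(1\,2)(3\,4)\cdots$ and $\gamma_A=(2\,3)(4\,5)\cdots(2q\;1)$.

The pairings alone contribute the value $F_q(a,b)$ obtained by replacing $H$ with a GUE matrix. In that case $R$ is a real standard Gaussian matrix.

The permutation $\gamma_A^{-1}\gamma_B$ has two cycles. The triangle inequality for the transposition distance therefore gives

$$\#(\pi\gamma_A)+\#(\pi\gamma_B)\le2q+2. \tag{A2}$$

**Property (P3).** Put $q=\lceil\ln^2b\rceil$, $\lambda=q/b$, $a'=\lceil\lambda a\rceil$ and $b'=q$. For large $b$ we have $\lambda\le1$. By (A2), the sum (A1) is at most $\lambda^{-2q-2}$ times the same sum with $a',b'$ in place of $a,b$.

A fixed-point-free permutation with $q-j$ cycles has at most $2j$ odd cycles. Merging these in pairs takes at most $j$ transpositions. Splitting all cycles into 2-cycles then takes at most $2j$ more. The permutation is thus within $3j$ transpositions of a pairing.

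At most $(2q^2)^{3j}$ permutations are that close to a given pairing. Each transposition changes each cycle count by one, and $a'b'\le q^2$. Therefore

$$\mathbb E\,\mathrm{Tr}(RR^T)^q\le\lambda^{-2q-2}F_q(a',b')\sum_{j\ge0}\Big(\frac{8q^{12}}s\Big)^j\le2\lambda^{-2q-2}F_q(a',b') \tag{A3}$$

for large $b$. The Gaussian norm bound gives $F_q(a',b')\le q^2\big(a'+b'+O(\sqrt q)\big)^{2q}$. Hence

$$\big(\mathbb E\|R\|_\infty^{2q}\big)^{1/2q}\le(2b^2)^{1/2q}\big(a+b+O(b/\sqrt q)\big)=(1+o(1))(a+b). \tag{A4}$$

Since $\|Z\|_\infty\le\|R\|_\infty$, Markov's inequality proves the first statement of (P3).

For $\mathbb E\,\mathrm{Tr}(H^{T_B})^{2q}$, formula (A1) holds with a full cycle $\gamma_A$ and with $\gamma_B=\gamma_A^{-1}$. Again $\gamma_A^{-1}\gamma_B$ has two cycles, so (A2) and (A3) remain valid. The partial transpose of a GUE matrix is a GUE matrix. Thus now

$$F_q(a',b')\le q^2\big((2+o(1))\sqrt{a'b'}+O(\sqrt q)\big)^{2q}.$$

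If $b/a$ is bounded, then $a'=(1+o(1))\lambda a$, and the second statement follows in the same way.

**Property (P4).** The case $j=0$ is trivial, so take a fixed $q=j\ge1$ in (A1). The pairings give the Gaussian moment $a^2b^{2j}(m_j+o(1))$. By (A2) the other terms sum to $O(b^{2j+2}/s)$, which is a relative error $O(b/a^3)$.

The matrix $Z$ arises from $R$ by deleting one row and one column. By interlacing of singular values, this changes the trace by at most $2\|R\|_\infty^{2j}$, whose mean is $O(b^{2j})$ by (A4).

Passing from $Z$ to $\hat Z$ changes the trace by at most $a^2\|R\|_\infty^{2j}$, and only if $\|R\|_\infty>3b$. By (A4), Markov's inequality and Cauchy-Schwarz, the mean of this change is $o(a^2b^{2j})$. Since $b/a^2\to0$ forces $a\to\infty$, all three corrections are negligible.

## References

[1] R. Horodecki, P. Horodecki, M. Horodecki and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).

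[2] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Lett. A **223**, 1 (1996).

[3] M. Schumacher and G. Alber, *Bipartite entanglement detection by local generalized measurements*, arXiv:2305.14226.

[4] K. Siudzińska, Phys. Rev. A **105**, 042209 (2022).

[5] C.-J. Zhang, Y.-S. Zhang, S. Zhang and G.-C. Guo, Phys. Rev. A **77**, 060301(R) (2008).

[6] K. Siudzińska, arXiv:2506.18211 and arXiv:2607.04555.

[7] G. Sarbicki, G. Scala and D. Chruściński, Phys. Rev. A **101**, 012341 (2020).

[8] Y. Xie, Y. Chu and S.-M. Fei, arXiv:2610.15664 and arXiv:2611.07727.

[9] M. A. Jivulescu, C. Lancien and I. Nechita, *Multipartite entanglement detection via projective tensor norms*, arXiv:2010.06365.

[10] H. F. Hofmann and S. Takeuchi, Phys. Rev. A **68**, 032103 (2003); O. Gühne, P. Hyllus, O. Gittsovich and J. Eisert, Phys. Rev. Lett. **99**, 130504 (2007).

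[11] K. Życzkowski and H.-J. Sommers, J. Phys. A **34**, 7111 (2001).

[12] G. Aubrun and I. Nechita, *Realigning random states*, arXiv:1203.3974.

[13] G. Aubrun, Random Matrices Theory Appl. **1**, 1250001 (2012); M. Fukuda and P. Śniady, J. Math. Phys. **54**, 042202 (2013).

[14] G. Aubrun, S. J. Szarek and D. Ye, *Entanglement thresholds for random induced states*, Commun. Pure Appl. Math. **67**, 129 (2014), arXiv:1106.2264.

[15] C. Lancien, Random Matrices Theory Appl. **5**, 1650011 (2016); C. Lancien and K. McShane, arXiv:2607.11369.

[16] P. Liu, Z. Liu, S. Chen and X. Ma, *Fundamental limitation on the detectability of entanglement*, arXiv:2208.02518.

[17] L. Lai and S. Luo, Commun. Theor. Phys. **75**, 065101 (2023); M.-C. Yang and C.-F. Qiao, arXiv:2208.08392.

[18] C. Qian, J.-L. Li and C.-F. Qiao, arXiv:1709.03780.

[19] B. Collins, P. Hayden and I. Nechita, *Random and free positive maps with applications to entanglement detection*, Int. Math. Res. Not. **2017**, 869; I. Nechita, arXiv:1802.00067.

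[20] G. Aubrun and S. J. Szarek, *Alice and Bob Meet Banach* (American Mathematical Society, 2017).

[21] M. Navascués, M. Owari and M. B. Plenio, Phys. Rev. Lett. **103**, 160404 (2009).

[22] U. Haagerup and S. Thorbjørnsen, Ann. Math. **162**, 711 (2005).

[23] P. Biane and R. Speicher, Probab. Theory Relat. Fields **112**, 373 (1998).

[24] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. 1 (North-Holland, 2001), p. 317.
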